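\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\en}{\operatorname{End}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ig}{\operatorname{IG}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Maximal subgroups of IG$(E)$ for independence algebras]{The maximal subgroups of the free idempotent generated semigroup over an arbitrary independence algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an independence algebra of any rank, finite or infinite, and let $E$ be the biordered set of idempotents of $\en A$. We determine the maximal subgroup of the free idempotent generated semigroup $\ig(E)$ at every $e\in E$. It is trivial if $\im e$ has corank $0$ and free if $\im e$ has corank $1$. In all other cases it is naturally isomorphic to an explicit subgroup of $\aut(\im e)$, which is the whole of $\aut(\im e)$ when $e$ has finite rank.

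In particular, for the monoid of $n\times n$ matrices over a division ring $Q$, the maximal subgroup in rank $r$ is $\mathrm{GL}_r(Q)$ for all $1\leq r\leq n-2$. Dolinka and Gray proved this for $r<n/3$ and left the higher ranks open.
\end{abstract}

\maketitle

\section{Introduction}

A semigroup is {\em idempotent generated} if each of its elements is a product of idempotents. The classical examples are the singular self-maps of a finite set \cite{howie} and the singular square matrices over a field \cite{erdos}. Fountain and Lewin \cite{FL1} showed that both are instances of one theorem about endomorphism monoids of {\em independence algebras}. This class includes sets, vector spaces and affine spaces over division rings, and free $G$-acts over a group $G$.

Let $S$ be a semigroup and $E=E(S)$ its set of idempotents. Call $e,f\in E$ a {\em basic pair} if $\{e,f\}\cap\{ef,fe\}\neq\emptyset$. The products of basic pairs make $E$ a {\em biordered set} in the sense of Nambooripad \cite{nam}, and the {\em free idempotent generated semigroup} over $E$ is
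\[\ig(E)=\langle\, \ol{e}\ (e\in E)\;:\;\ol{e}\,\ol{f}=\ol{ef}\ \ (e,f\text{ a basic pair})\,\rangle .\]
We write $\phi:\ig(E)\to S$ for the morphism with $\ol{e}\phi=e$, and $H_a$ for the $\mathcal{H}$-class of $a$. The following facts come from \cite{easdown,fitz,nam}.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(i)] The idempotents of $\ig(E)$ are the elements $\ol{e}$, $e\in E$. Two of them are $\mathcal{R}$-related (respectively, $\mathcal{L}$-related) if and only if their images under $\phi$ are.
\item[(ii)] The map $\phi$ takes $H_{\ol{e}}$ onto the maximal subgroup of $\gen{E}$ containing $e$.
\end{enumerate}
\end{prop}

The groups $H_{\ol{e}}$ were once expected to be free. Brittenham, Margolis and Meakin \cite{BMM1} published the first counterexample, and Gray and Ru\v{s}kuc \cite{GR1} then showed that all groups occur. Gould and Yang \cite{GY} obtained all groups from natural examples: if $F_n(G)$ is the free $G$-act of rank $n\geq 3$, then $H_{\ol{e}}\cong G$ for every rank $1$ idempotent $e$ of $\en F_n(G)$.

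For an independence algebra $A$ of finite rank $n$ and an idempotent $e\in\en A$ of rank $r\geq 1$, the isomorphism $H_{\ol{e}}\cong H_e$ is known in the following cases:
\begin{itemize}
\item $A$ is a set and $r\leq n-2$ (Gray and Ru\v{s}kuc \cite{GR2});
\item $A$ is a free $G$-act and $r\leq n-2$ (Dolinka, Gould and Yang \cite{DGY});
\item $A$ is a vector space, and either $r=1$ and $n\geq 3$ (Brittenham, Margolis and Meakin \cite{BMM2}) or $r<n/3$ (Dolinka and Gray \cite{DG});
\item $A$ has no constants, $r=1$ and $n\geq 3$ (Yang and Gould \cite{YG}).
\end{itemize}
The range $n/3\leq r\leq n-2$ for vector spaces is left open in \cite{DG}. We know of no earlier results on idempotents of infinite rank.

Here we treat every idempotent of every independence algebra. The outcome, Theorem~\ref{thm:main}, is that $H_{\ol e}$ is trivial or free when $\im e$ has corank $0$ or $1$, and that {\em in all other cases $\phi$ is one-one on $H_{\ol e}$}. We also identify the image. It is all of $H_e\cong\aut(\im e)$ whenever $e$ has finite rank. In general it is generated by the automorphisms of $\im e$ that move few elements of some basis, where the meaning of `few' depends on the corank.

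We use neither presentations of the groups involved nor the classification of independence algebras. Section~\ref{sec:prelim} reduces the problem to the simple connectivity of a simplicial complex. This idea is due to Brittenham, Margolis and Meakin \cite{BMM2}, who applied it to a cover of the Graham--Houghton complex of the rank $1$ matrices. Section~\ref{sec:finite} shows that in finite rank the required connectivity is a property of all matroids. Section~\ref{sec:infinite} deals with infinite rank, and Section~\ref{sec:main} assembles the result.

\section{Preliminaries: independence algebras, $E$-chains and frames}\label{sec:prelim}

Maps are composed from left to right. Let $A$ be a non-empty algebra and $\gen{Z}$ the subalgebra generated by $Z\subseteq A$, where $\gen{\emptyset}$ may be empty. A family $(y_i)$ is {\em independent over} $P\subseteq A$ if no $y_i$ lies in $\gen{P\cup\{y_j:j\neq i\}}$. It is a {\em basis of $A$ over $P$} if, in addition, it generates $A$ together with $P$. We omit `over $P$' when $P=\emptyset$. The algebra $A$ is an {\em independence algebra} if every map from a basis to $A$ extends to an endomorphism, and the {\em exchange property} holds:
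\[y\in\gen{Z\cup\{z\}}\setminus\gen{Z}\ \Longrightarrow\ z\in\gen{Z\cup\{y\}}.\]

We use the following standard facts freely; see \cite{gould}. Families independent over $P$ extend to bases over $P$, and generating sets contain bases over $P$. All bases over $P$ have the same cardinality, which is the {\em corank} of $P$, or the {\em rank} of $A$ when $P=\emptyset$. Subalgebras are independence algebras, and coranks add along finite chains of subalgebras. A well-ordered family is independent over $P$ if no member is generated by $P$ and its predecessors. If $P$ and $C\neq\emptyset$ are subalgebras and $Y$ is independent over $P$, then any morphism $P\to C$ extends to a morphism $A\to C$ taking prescribed values on $Y$. Finally, $\en A$ is regular, and two of its elements are $\mathcal{L}$-related exactly when they have the same image.

From now on $A$ is an independence algebra and $E=E(\en A)$. The rank and corank of an idempotent are those of its image. We fix $e\in E$ and put
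\[B=\im e,\qquad \lambda=\text{the corank of }B,\qquad \ol{H}=H_{\ol{e}}.\]
Restriction to $B$ is an isomorphism $H_e\to\aut B$. Let $G_e\leq\aut B$ be the subgroup corresponding to $\ol{H}\phi$.

An {\em $E$-chain} is a sequence $f_0,\dots,f_m$ of idempotents in which consecutive terms are $\mathcal{R}$- or $\mathcal{L}$-related. We include FitzGerald's argument \cite{fitz} for the following well-known lemma.

\begin{lem}\label{lem:chains}
The group $\ol{H}$ consists of the products $\ol{f_0}\cdots\ol{f_m}$, where $f_0,\dots,f_m$ is an $E$-chain from $e$ to $e$.
\end{lem}
\begin{proof}
By induction, the product along any $E$-chain is $\mathcal{R}$-related to its first factor and $\mathcal{L}$-related to its last. So these products lie in $\ol H$.

Conversely, let $h=\ol{a_1}\cdots\ol{a_l}\in\ol{H}$ with $a_i\in E$. For $0\leq i\leq l$ put $p_i=\ol{e}\,\ol{a_1}\cdots\ol{a_i}$ and $q_i=\ol{a_{i+1}}\cdots\ol{a_l}\,h^{-1}$. Then $p_iq_i=\ol e$, and $p_iq_{i-1}=\ol{e}$ for $i\geq1$. Hence
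\[\ol{e}=q_0p_0\ar q_0p_1\el q_1p_1\ar\cdots\ar q_{l-1}p_l\el q_lp_l=\ol{e}\]
is a chain of idempotents with product $q_0p_l=h$. Now apply Proposition~\ref{prop:known}(i).
\end{proof}

A {\em frame} is a morphism $v:B\to A$ that has a {\em retraction}, that is, a morphism $w:A\to B$ with $vw=1_B$. In that case $wv$ is an idempotent with image $Bv$. If $X$ is a basis of $B$, then a morphism $v:B\to A$ is a frame if and only if the family $(xv)_{x\in X}$ is independent. The inclusion $\iota:B\to A$ is a frame, and $e=w_0\iota$, where $w_0$ is $e$ regarded as a map to $B$.

Let $K$ be the simplicial complex whose simplices are the finite sets of frames having a common retraction, and let $K_0$ be the component containing $\iota$. Frames with a common retraction are {\em adjacent}, and a {\em path} is a finite sequence of frames in which consecutive terms are adjacent.

The next lemma says, in effect, that rectangular bands are singular squares. This was observed for matrices in \cite{BMM2} and for free $G$-acts in \cite{GY,DGY}, and the proof carries over.

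\begin{lem}\label{lem:square}
If $w$ and $w'$ are both common retractions of the frames $v$ and $v'$, then $\ol{w'v}\;\ol{wv'}=\ol{w'v'}$.
\end{lem}
\begin{proof}
The maps $w$ and $w'$ agree on $C=\gen{Bv\cup Bv'}$. Let $Y$ be a basis of $A$ over $C$. Let $s\in\en A$ fix $C$ pointwise and send each $y\in Y$ to $ywv$. Then $s\in E$, $vs=v$, $v's=v'$ and $sw'=w$. Thus $s$ forms a basic pair with each of $w'v$ and $w'v'$. Since also $w'v\ar w'v'$, we obtain
\[\ol{w'v}\;\ol{wv'}=\ol{w'v}\;\ol{s}\;\ol{w'v'}=\ol{w'v}\;\ol{w'v'}=\ol{w'v'}.\qedhere\]
\end{proof}

\begin{lem}\label{lem:paths}
Let $e=f_0,\dots,f_m$ be an $E$-chain and put $v_i=\iota f_0\cdots f_i$. Then $v_0=\iota$ and $Bv_i=\im f_i$. For $i\geq1$, the maps $v_{i-1}$ and $v_i$ are frames with a common retraction $w_i$ such that $w_iv_i=f_i$.
\end{lem}
\begin{proof}
Each $f_i$ restricts to an isomorphism $\im f_{i-1}\to\im f_i$, whose inverse is a restriction of $f_{i-1}$. So $v_i$ is an isomorphism of $B$ onto $\im f_i$, and we may take $w_i=f_iv_i^{-1}$.
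\end{proof}

\begin{prop}\label{prop:reduce}
\begin{enumerate}
\item[(i)] $G_e=\{g\in\aut B: g\iota\in K_0\}$.
\item[(ii)] If $K_0$ is simply connected, then $\phi$ is one-one on $\ol{H}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $g\in G_e$, then Lemmas~\ref{lem:chains} and~\ref{lem:paths} give a path from $\iota$ to $g\iota$. Conversely, let $\iota=v_0,\dots,v_m=g\iota$ be a path, and let $w_i$ be a common retraction of $v_{i-1}$ and $v_i$. Then
\[e\el w_1v_0\ar w_1v_1\el w_2v_1\ar\cdots\ar w_mv_m\el e\]
is an $E$-chain whose product restricts to $g$ on $B$.

(ii) For a path $p=(v_0,\dots,v_m)$ with $v_0=\iota$, choose common retractions $w_i$ as above and set
\[[p]=\ol{w_0v_0}\;\ol{w_1v_1}\cdots\ol{w_mv_m}.\]
If $w_i'$ is another choice for $w_i$, then $w_{i-1}v_{i-1}\el w_i'v_{i-1}$. So by Lemma~\ref{lem:square},
\[\ol{w_{i-1}v_{i-1}}\;\ol{w_iv_i}=\ol{w_{i-1}v_{i-1}}\;\ol{w_i'v_{i-1}}\;\ol{w_iv_i}=\ol{w_{i-1}v_{i-1}}\;\ol{w_i'v_i}.\]
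Hence $[p]$ does not depend on the choices.

If $v_i=v_{i-1}$, then the $i$th factor is absorbed by the preceding one. If $v_{i-1},v_i,v_{i+1}$ have a common retraction $w$, we may take $w_i=w_{i+1}=w$, and then $\ol{wv_i}\;\ol{wv_{i+1}}=\ol{wv_{i+1}}$. In both cases deleting $v_i$ leaves $[p]$ unchanged. These deletions generate homotopy of paths, so $[p]$ depends only on the homotopy class of $p$.

Now let $h\in\ol{H}$ with $h\phi=e$. By Lemmas~\ref{lem:chains} and~\ref{lem:paths}, $h=[p]$ for a path $p$ ending at $\iota(h\phi)=\iota$. This closed path is null-homotopic, so $h=\ol{e}$.
\end{proof}

\section{Independence algebras of finite rank}\label{sec:finite}

Let $M$ be a matroid of finite rank $n$ on a possibly infinite set, with closure operator $\gen{\ }$. The contraction $M/P$ is the matroid with closure operator $Z\mapsto\gen{P\cup Z}$. If $P$ is independent, then $M/P$ has rank $n-|P|$. Let $\Delta(M)$ be the simplicial complex of independent sets of $M$. The first lemma is a small part of the well-known topology of such complexes \cite{bjorner}.

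\begin{lem}\label{lem:delta}
The complex $\Delta(M)$ is connected if $n\geq2$, and simply connected if $n\geq3$.
\end{lem}
\begin{proof}
If vertices $a,b$ are not joined, then $\gen{a}=\gen{b}$, and any element outside $\gen{a}$ is joined to both. This proves the first claim.

Let $n\geq 3$, and fix a vertex $c$ and a closed edge path. The link of a vertex $a\in\gen{c}$ is $\Delta(M/a)$, which is connected and has no vertex in $\gen{c}$. Detouring through such links, we may assume that the path avoids $\gen{c}$.

If an edge $\{a,b\}$ of the path has $c\in\gen{a,b}$, choose $d\notin\gen{a,b}$ and replace $a,b$ by the homotopic path $a,d,b$. Both $\{a,c,d\}$ and $\{b,c,d\}$ are independent. After these replacements every edge of the path spans a triangle with $c$, so the path is null-homotopic.
\end{proof}

For $r\geq0$ we define a $2$-complex $T_r(M)$. Its vertices are the independent $r$-tuples. Two vertices are joined by an edge if they differ in exactly one position and their $r+1$ entries together are independent. For each independent tuple $(a_1,\dots,a_r,b,c)$ we attach the following $2$-cells, in which every position $l$ not mentioned has entry $a_l$:
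\begin{itemize}
\item for each $i$, a triangle on the three tuples having $a_i$, $b$ or $c$ in position $i$;
\item for $i\neq j$, a square on the four tuples having $a_i$ or $b$ in position $i$, and $a_j$ or $c$ in position $j$.
\end{itemize}
When $M$ is the free matroid on $n$ points, $T_r(M)$ is the $2$-skeleton of the graph homomorphism complex $\operatorname{Hom}(K_r,K_n)$. In that case the next result follows from work of Babson and Kozlov \cite{BK}.

\begin{prop}\label{prop:matroid}
The complex $T_r(M)$ is non-empty if $n\geq r$, connected if $n\geq r+1$, and simply connected if $n\geq r+2$.
\end{prop}
\begin{proof}
The first claim is clear. We prove the others by induction on $r$, noting that $T_0(M)$ is a point. Let $r\geq1$, and write vertices as $(a,u)$, where $a$ is the first entry. We make three observations.
\begin{enumerate}
\item[(a)] For a vertex $a$ of $\Delta(M)$, the tuples $(a,u)$ span a copy of $T_{r-1}(M/a)$, which we call the {\em fibre} over $a$.
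\item[(b)] An edge not lying in a fibre joins $(a,u)$ to $(b,u)$, where $\{a,b\}$ is an edge of $\Delta(M)$ and $u$ is a vertex of $T_{r-1}(M/\{a,b\})$. We call it a {\em crossing} over $\{a,b\}$. Adjacent vertices of $T_{r-1}(M/\{a,b\})$ give crossings that are opposite sides of a square whose other two sides lie in fibres.
\item[(c)] If $\{a,b,c\}$ is a triangle of $\Delta(M)$, then each vertex $u$ of $T_{r-1}(M/\{a,b,c\})$ gives a triangle $(a,u),(b,u),(c,u)$.
\end{enumerate}
The crossings of a path in $T_r(M)$ trace out an edge path in $\Delta(M)$, and we call the former a {\em lift} of the latter.

Suppose $n\geq r+1$. The fibres are connected by induction, and there is a crossing over every edge because $n-2\geq r-1$. So every edge path has a lift with any prescribed endpoints in its first and last fibres. As $\Delta(M)$ is connected, so is $T_r(M)$.

Suppose $n\geq r+2$. Now the fibres are simply connected, the complexes in (b) are connected, and those in (c) are non-empty. By (b), a lift can be homotoped across squares so that it uses any prescribed crossings. Since the fibres are simply connected, two lifts of the same edge path with the same endpoints are therefore homotopic.

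A backtrack $a,b,a$ has a null-homotopic closed lift $(a,u),(b,u),(a,u)$. By (c), the boundary of a triangle also has a null-homotopic closed lift. So inserting or deleting such subpaths does not change the homotopy class of a lift with given endpoints. By Lemma~\ref{lem:delta}, every closed path in $T_r(M)$ is thus homotopic to a closed path in one fibre, and hence is null-homotopic.
\end{proof}

\begin{prop}\label{prop:finite}
If $A$ has finite rank and $\lambda\geq2$, then $K$ is connected and simply connected. Consequently $\phi$ maps $\ol{H}$ isomorphically onto $H_e$.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $B$, and regard $A$ as a matroid of rank $r+\lambda$. Identifying $v$ with $(x_1v,\dots,x_rv)$, we see that $K$ and $T_r(A)$ have the same vertices.

The vertices of an edge or $2$-cell of $T_r(A)$ have a common retraction. Indeed, the elements occurring in them are independent and each occurs in only one position, so we may send those in position $i$ to $x_i$. Hence edges of $T_r(A)$ are edges of $K$, and closed paths that are null-homotopic in $T_r(A)$ are null-homotopic in $K$. By Proposition~\ref{prop:matroid}, it remains to show that each edge of $K$ is homotopic in $K$ to a path of $T_r(A)$.

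Let $v,v'$ have a common retraction $w$, and for $0\leq i\leq r$ put
\[u_i=(x_1v',\dots,x_iv',x_{i+1}v,\dots,x_rv).\]
Each $u_i$ is a frame with retraction $w$, so the path $v=u_0,\dots,u_r=v'$ lies in one simplex of $K$. If $x_iv'=bu_{i-1}$ for some $b\in B$, then applying $w$ gives $b=x_i$, so $u_i=u_{i-1}$. Otherwise $x_iv'\notin Bu_{i-1}$, and $u_{i-1},u_i$ are joined in $T_r(A)$. This gives the required path. The last assertion follows from Proposition~\ref{prop:reduce}.
\end{proof}

\section{Independence algebras of infinite rank}\label{sec:infinite}

Throughout this section $A$ has infinite rank and $X$ is a basis of $B$. Adjacent frames may now differ at infinitely many elements of $X$. In an affine space they may even agree nowhere. The following lemma lets us control the difference.

\begin{lem}\label{lem:key}
Let $P,Z\subseteq A$, and let $\alpha,\beta:\gen{P\cup Z}\to A$ be morphisms that agree on $P$. Then
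\[a\alpha\in\gen{\{a\beta\}\cup Z\alpha\cup Z\beta}\qquad\text{for all }a\in\gen{P\cup Z}.\]
\end{lem}
\begin{proof}
It suffices to show that
\[t(\mathbf{c},\mathbf{d})\in\gen{t(\mathbf{c},\mathbf{d}'),\mathbf{d},\mathbf{d}'}\]
for every term $t$ and all tuples $\mathbf{c},\mathbf{d},\mathbf{d}'$ of the appropriate lengths. This assertion is preserved by endomorphisms and $A$ has infinite rank, so we may assume that the entries of the three tuples form an independent family.

Let $f\in\en A$ fix $\mathbf{c}$ and $\mathbf{d}'$ and send $\mathbf{d}$ to $\mathbf{d}'$. Put $b=t(\mathbf{c},\mathbf{d})$, and let $D$ consist of $bf=t(\mathbf{c},\mathbf{d}')$ and the entries of $\mathbf{d}$ and $\mathbf{d}'$. Then $Df\subseteq D$.

Choose a minimal set $C$ of entries of $\mathbf{c}$ with $b\in\gen{C\cup D}$. Suppose that $c\in C$, and put $C_1=C\setminus\{c\}$. By minimality and exchange, $c\in\gen{C_1\cup D\cup\{b\}}$. Applying $f$ gives $c\in\gen{C_1\cup D}$, so $b\in\gen{C_1\cup D}$, a contradiction. Hence $C=\emptyset$.
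\end{proof}

\begin{lem}\label{lem:meet}
If $P,Q$ are subalgebras with $P\cap Q\neq\emptyset$, then the corank of $P\cap Q$ in $Q$ is at most the corank of $P$ in $A$.
\end{lem}
\begin{proof}
Choose $c\in P\cap Q$ and a basis $Z\subseteq Q$ of $\gen{P\cup Q}$ over $P$. Let $\pi:\gen{P\cup Q}\to P$ fix $P$ pointwise and send every element of $Z$ to $c$. Apply Lemma~\ref{lem:key} to $\pi$ and the inclusion, in both orders. For $q\in Q$ we get
\[q\pi\in\gen{\{q,c\}\cup Z}\subseteq Q\qquad\text{and}\qquad q\in\gen{\{q\pi,c\}\cup Z}.\]
Thus $Q=\gen{(P\cap Q)\cup Z}$, and $|Z|$ is at most the corank of $P$.
\end{proof}

\begin{lem}\label{lem:adjacent}
Let $v,v'$ be frames with a common retraction $w$.
\begin{enumerate}
\item[(i)] The subalgebras $Bv$ and $Bv'$ have the same corank, say $\mu$.
\item[(ii)] If $\mu$ is infinite, there is a frame $u$ with retraction $w$ such that both $\gen{Bv\cup Bu}$ and $\gen{Bu\cup Bv'}$ have corank $\mu$.
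\end{enumerate}
\end{lem}
\begin{proof}
Put $C=\gen{Bv\cup Bv'}$, and choose $X_1\subseteq X$ such that $(xv')_{x\in X_1}$ is a basis of $C$ over $Bv$. We claim that $(xv)_{x\in X_1}$ is independent over $Bv'$.

Suppose that $x\in X_1$ and $xv\in\gen{Bv'\cup Zv}$, where $Z=X_1\setminus\{x\}$. The identity map and $wv'$ agree on $Bv'$, so Lemma~\ref{lem:key} gives $xv\in\gen{\{xv'\}\cup Zv\cup Zv'}$. This is impossible, because the elements $yv,yv'$ ($y\in X_1$) form an independent family. The claim follows.

(i) By the claim, the corank of $Bv'$ in $C$ is at least that of $Bv$. By symmetry they are equal, and we add the corank of $C$ in $A$ to both.

(ii) If $C$ has corank $\mu$, take $u=v$. Otherwise $|X_1|=\mu$, and we partition $X_1$ into sets $X_2,X_3$ of cardinality $\mu$. Let $\rho:C\to C$ fix $Bv\cup X_2v'$ pointwise and send $xv'$ to $xv$ for $x\in X_3$. Then $\rho w$ agrees with $w$ on $C$, so $u=v'\rho$ is a frame with retraction $w$.

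We have $Bu\subseteq\gen{Bv\cup X_2v'}$, and $X_3v'$ is independent over this subalgebra. Lemma~\ref{lem:key}, applied to $\rho$ and the inclusion, gives $Bu\subseteq\gen{Bv'\cup X_3v}$. By the claim, $X_2v$ is independent over this subalgebra. So the two coranks in (ii) are at least $\mu$, and they are at most $\mu$ by (i).
\end{proof}

By Lemmas~\ref{lem:paths} and~\ref{lem:adjacent}(i), every idempotent in an $E$-chain starting at $e$ has corank $\lambda$.

\begin{prop}\label{prop:large}
If $\lambda=\rank A$, then $K_0$ is simply connected, and so $\phi$ is one-one on $\ol{H}$.
\end{prop}
\begin{proof}
Let $v_0,\dots,v_m=v_0$ be a closed path in $K_0$ with $m\geq 3$, and read indices modulo $m$. By Lemma~\ref{lem:adjacent} we may assume, after a homotopy, that each $C_i=\gen{Bv_{i-1}\cup Bv_i}$ has corank $\lambda$.

Since $|X|\leq\lambda$, we can well-order $\{1,\dots,m\}\times X$ so that each pair has fewer than $\lambda$ predecessors. Recursively choose $y_{i,x}\in A$ outside the subalgebra generated by $C_i$ and all the elements chosen earlier. Let $u_i$ be the frame with $xu_i=y_{i,x}$ for $x\in X$. Then:
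\begin{itemize}
\item the family $(y_{i,x})_{x\in X}$ is independent over $C_i$;
\item the elements $y_{i,x},y_{i+1,x}$ ($x\in X$) are independent over $Bv_i\subseteq C_i\cap C_{i+1}$;
\item the family of all the $y_{i,x}$ is independent.
\end{itemize}
In each case we may send the $y_{j,x}$ concerned to $x$, while keeping a common retraction of $v_{i-1},v_i$ on $C_i$ in the first case and a retraction of $v_i$ on $Bv_i$ in the second. It follows that
\[\{v_{i-1},v_i,u_i\},\qquad\{v_i,u_i,u_{i+1}\},\qquad\{u_1,\dots,u_m\}\]
are simplices of $K$. The first two kinds show that our path is freely homotopic to $u_1,\dots,u_m,u_1$, which lies in the third.
\end{proof}

Let $\kappa$ be the least infinite cardinal greater than $\lambda$. We call a cardinal, or a set of that cardinality, {\em small} if it is less than $\kappa$. A finite union of small sets is small.

The algebra $A$ is isomorphic to the subalgebra generated by all but one element of a basis. We may therefore regard $A$ as a subalgebra of corank $1$ in an independence algebra $A'=\gen{A\cup\{c\}}$. For $f\in\en A$, let $f'\in\en A'$ be the extension of $f$ that fixes $c$.

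\begin{lem}\label{lem:descent}
Let $f_0,\dots,f_m\in E$ have small corank, and let $Y\subseteq A$ be small and non-empty.
\begin{enumerate}
\item[(i)] The subalgebra $F=\bigcap_i\im f_i'$ has small corank in $A'$.
\item[(ii)] There are a subalgebra $A_0$ of $A$ of small rank, containing $Y$ and invariant under every $f_i$, and a morphism $\sigma:\en A_0\to\en A$ such that $(f_i|_{A_0})\sigma=f_i$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Each $\im f_i'$ has small corank in $A'$ and contains $c$. Apply Lemma~\ref{lem:meet} repeatedly in $A'$.

(ii) Since $c\in F$, there is a basis $Z\subseteq A$ of $A'$ over $F$, and it is small by (i). Put
\[A_0=\gen{Y\cup Z\cup Zf_0\cup\dots\cup Zf_m}.\]
The map $f_i'$ agrees with the identity on $F$. So for $a\in A_0$, Lemma~\ref{lem:key} gives $af_i\in\gen{\{a\}\cup Z\cup Zf_i}\subseteq A_0$.

Choose a basis $W\subseteq F$ of $A'$ over $A_0$. For $g\in\en A_0$, let $\hat{g}\in\en A'$ extend $g$ and fix $W$ pointwise. The map $g\mapsto\hat{g}$ is a morphism, and it takes $f_i|_{A_0}$ to $f_i'$. Since $\hat g$ agrees with the identity on $W$, Lemma~\ref{lem:key} gives $a\hat{g}\in\gen{\{a\}\cup A_0}$ for all $a\in A'$. Hence $A\hat{g}\subseteq A$, and we define $g\sigma=\hat{g}|_A$.
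\end{proof}

\begin{prop}\label{prop:inj}
If $\lambda\geq2$, then $\phi$ is one-one on $\ol{H}$.
\end{prop}
\begin{proof}
Let $h\in\ol{H}$ with $h\phi=e$, and write $h=\ol{f_0}\cdots\ol{f_m}$ as in Lemma~\ref{lem:chains}. Apply Lemma~\ref{lem:descent} with $Y$ a basis of $A$ over $B$. Put $g_i=f_i|_{A_0}$ and $E_0=E(\en A_0)$. The equations expressing that the $f_i$ form an $E$-chain with product $e$ survive restriction. So the $g_i$ form an $E_0$-chain from $g_0$ to $g_0$ with product $g_0$.

As $Y\subseteq A_0$ is independent over $\im g_0\subseteq B$, the corank of $g_0$ in $A_0$ is at least $\lambda$. If $\lambda$ is finite, then $A_0$ has finite rank and Proposition~\ref{prop:finite} applies to $g_0$. If $\lambda$ is infinite, then the rank of $A_0$ and the corank of $g_0$ both equal $\lambda$, and Proposition~\ref{prop:large} applies. In either case
\[\ol{g_0}\cdots\ol{g_m}=\ol{g_0}\qquad\text{in }\ig(E_0).\]
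The morphism $\sigma$ takes basic pairs to basic pairs, so it induces a morphism $\ig(E_0)\to\ig(E)$ with $\ol{g_i}\mapsto\ol{f_i}$. Applying this gives $h=\ol{e}$.
\end{proof}

For any independence algebra $B$, let $\aut_\kappa B$ be the subgroup of $\aut B$ generated by the automorphisms that move fewer than $\kappa$ elements of some basis. Equivalently, these generators are the automorphisms that fix pointwise a subalgebra of corank less than $\kappa$. The next result should be compared with the descriptions of products of idempotents given in \cite{howie} for infinite sets and in \cite{FL2} for strong independence algebras.

\begin{prop}\label{prop:image}
If $\lambda\geq1$, then $G_e=\aut_\kappa B$.
\end{prop}
\begin{proof}
Let $g\in\aut B$ move only a small subset $X_0$ of a basis. We may take this basis to be $X$, since $K$ does not depend on $X$. We show that $g\iota\in K_0$.

If $\lambda$ is finite, put $r=|X_0|$ and $P=X\setminus X_0$. The matroid $A/P$ has rank $r+\lambda$. By Proposition~\ref{prop:matroid}, a path in $T_r(A/P)$ joins $(x)_{x\in X_0}$ to $(xg)_{x\in X_0}$. Extending its vertices by the identity on $P$ gives a path in $K$ from $\iota$ to $g\iota$.

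If $\lambda$ is infinite, then $|X_0|\leq\lambda$. Let $u$ be a frame that fixes $X\setminus X_0$ pointwise and maps $X_0$ injectively into a basis of $A$ over $B$. Each of $1_B$ and $g^{-1}$ extends to a morphism $A\to B$ sending $xu$ to $x$ for all $x\in X_0$. These two extensions show that $u$ is adjacent to $\iota$ and to $g\iota$.

By Proposition~\ref{prop:reduce}(i), we conclude that $\aut_\kappa B\subseteq G_e$.

Conversely, let $g\in G_e$. We may assume that there is some $b\in X$, as otherwise $\aut B$ is trivial. Each of $b$ and $bg$ belongs to a basis of $\gen{b,bg}$, so some automorphism of $\gen{b,bg}$ takes $bg$ to $b$. Extend it to $g_1\in\aut B$ by fixing a basis of $B$ over $\gen{b,bg}$. Then $g_1\in\aut_\kappa B\subseteq G_e$. Hence $gg_1$ is the restriction to $B$ of the product along an $E$-chain $e=f_0,\dots,f_m=e$.

Let $Q\subseteq A'$ be the subalgebra of fixed points of $f_0'\cdots f_m'$. It contains $b$, and it has small corank by Lemma~\ref{lem:descent}(i). By Lemma~\ref{lem:meet}, $Q\cap B$ has small corank in $B$. Since $gg_1$ fixes $Q\cap B$ pointwise, both $gg_1$ and $g$ lie in $\aut_\kappa B$.
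\end{proof}

\section{Free idempotent generated semigroups}\label{sec:main}

The rank of $A$ is once more arbitrary. It remains to consider corank $1$, where the argument is familiar in finite rank.

Idempotents $p\ar q\el q'\ar p'\el p$ form a {\em singular square} if, up to symmetry of the square, there is an idempotent $s$ such that either
\[ps=p,\ \ qs=q,\ \ sp=p',\ \ sq=q'\qquad\text{or}\qquad sp=p,\ \ sp'=p',\ \ ps=q,\ \ p's=q'.\]
The square is {\em degenerate} if $p=q$ or $p=p'$. The {\em Graham--Houghton complex} of a regular semigroup has the $\mathcal{L}$-classes and $\mathcal{R}$-classes as vertices. It has an edge joining $L_f$ to $R_f$ for each idempotent $f$, and a $2$-cell for each non-degenerate singular square. By \cite{BMM1}, its fundamental group at $L_e$ is isomorphic to $H_{\ol e}$.

\begin{lem}\label{lem:free}
If $\lambda=1$, then $\ol{H}$ is free.
\end{lem}
\begin{proof}
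Each idempotent in the component of $L_e$ is linked to $e$ by an $E$-chain, and so has corank $1$. This follows from Lemma~\ref{lem:paths} in finite rank, and was noted after Lemma~\ref{lem:adjacent} in infinite rank. We show that every singular square of such idempotents is degenerate, so that the component is a graph. This is clear if $s=1$, so let $s\neq1$.

In the first case, $\im s$ is a proper subalgebra containing $\im p$ and $\im q$. Hence $\im p=\im s=\im q$. As also $p\ar q$, we have $p=q$.

In the second case, $\im q\subseteq\im s$, so $s\el q$ and $s=sq=sps=ps=q$. Then $p'=sp'=qp'=pqp'=pp'=p$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be any independence algebra and $E$ the biordered set of idempotents of $\en A$. Let $e\in E$ have image $B$ of corank $\lambda$, and let $\ol{H}$ be the maximal subgroup of $\ig(E)$ containing $\ol{e}$.
\begin{enumerate}
\item[(i)] If $\lambda=0$, then $\ol{H}$ is trivial.
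\item[(ii)] If $\lambda=1$, then $\ol{H}$ is free.
\item[(iii)] If $\lambda\geq2$, then $\phi$ maps $\ol{H}$ isomorphically onto the maximal subgroup of $\gen{E}$ containing $e$, and
\[\ol{H}\cong\aut_\kappa B,\]
where $\kappa$ is the least infinite cardinal greater than $\lambda$. In particular, if $\rank B$ is finite or at most $\lambda$, then $\ol{H}\cong H_e\cong\aut B$.
\end{enumerate}
\end{thm}
\begin{proof}
If $\lambda=0$, then $e=1$, and no other idempotent is $\mathcal{R}$- or $\mathcal{L}$-related to $1$. So (i) follows from Lemma~\ref{lem:chains}. Part (ii) is Lemma~\ref{lem:free}. For (iii), combine Proposition~\ref{prop:known}(ii) with Proposition~\ref{prop:finite} when $A$ has finite rank, and with Propositions~\ref{prop:inj} and~\ref{prop:image} otherwise. Note that $\aut_\kappa B=\aut B$ whenever $\rank B<\kappa$.
\end{proof}

Taking $A=F_n(G)$ gives $G\wr\mathcal{S}_r$ in rank $1\leq r\leq n-2$, which recovers the theorems of \cite{GY,GR2,DGY}. Taking vector spaces, affine spaces and infinite sets gives the following.

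\begin{cor}
Let $Q$ be a division ring, and use the notation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] For an idempotent of rank $1\leq r\leq n-2$ in $M_n(Q)$, we have $\ol{H}\cong\mathrm{GL}_r(Q)$.
\item[(ii)] For an idempotent affine self-map of $Q^n$ whose image has dimension $d\leq n-2$, we have $\ol{H}\cong\mathrm{AGL}_d(Q)$.
\item[(iii)] If $A$ is a vector space of any dimension and $\lambda\geq2$, then $\ol{H}$ is isomorphic to $\{g\in\mathrm{GL}(B):\rank(g-1)<\kappa\}$.
\item[(iv)] If $A$ is a set of any cardinality and $\lambda\geq2$, then $\ol{H}$ is isomorphic to the group of permutations of $B$ that move fewer than $\kappa$ points.
\end{enumerate}
\end{cor}

Yang, Dolinka and Gould \cite[Section 6]{YDG} proved that, for a finite biordered set, the free idempotent generated semigroup has decidable word problem provided that the maximal subgroups in its non-maximal $\mathcal{D}$-classes are finite. They applied this to finite transformation monoids, and we can now apply it more widely.

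\begin{cor}
If $A$ is a finite independence algebra, then $\ig(E)$ has decidable word problem. In particular, this holds for the biordered set of $M_n(\mathbb{F}_q)$.
\end{cor}
\begin{proof}
We may assume $E\neq\{1\}$. The semigroup $\ig(E)$ is $\ig(E\setminus\{1\})$ with an identity adjoined. In the latter, the idempotents of corank $1$ lie in maximal $\mathcal{D}$-classes. All the other maximal subgroups are finite by Theorem~\ref{thm:main}(iii).
\end{proof}

Finally, the bound $\lambda\geq2$ cannot be lowered. By Theorem~\ref{thm:main}(ii), the isomorphism $\ol{H}\cong H_e$ fails in corank $1$ whenever $\aut B$ is not free. For example, it fails in rank $n-1$ for $M_n(Q)$ and for $\en F_n(G)$ whenever $n\geq 3$.

\begin{thebibliography}{99}

\bibitem{BK} E. Babson and D. N. Kozlov, Complexes of graph homomorphisms, {\em Israel J. Math.} {\bf 152} (2006), 285--312.

\bibitem{bjorner} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in {\em Matroid Applications}, Cambridge University Press, 1992, 226--283.

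\bibitem{BMM1} M. Brittenham, S. W. Margolis and J. Meakin, Subgroups of free idempotent generated semigroups need not be free, {\em J. Algebra} {\bf 321} (2009), 3026--3042.

\bibitem{BMM2} M. Brittenham, S. W. Margolis and J. Meakin, Subgroups of free idempotent generated semigroups: full linear monoid, arXiv:1009.5683.

\bibitem{DGY} I. Dolinka, V. Gould and D. Yang, Free idempotent generated semigroups and endomorphism monoids of free $G$-acts, {\em J. Algebra} {\bf 429} (2015), 133--176.

\bibitem{DG} I. Dolinka and R. D. Gray, Maximal subgroups of free idempotent generated semigroups over the full linear monoid, {\em Trans. Amer. Math. Soc.} {\bf 366} (2014), 419--455.

\bibitem{easdown} D. Easdown, Biordered sets come from semigroups, {\em J. Algebra} {\bf 96} (1985), 581--591.

\bibitem{erdos} J. A. Erdos, On products of idempotent matrices, {\em Glasgow Math. J.} {\bf 8} (1967), 118--122.

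\bibitem{fitz} D. G. FitzGerald, On inverses of products of idempotents in regular semigroups, {\em J. Austral. Math. Soc.} {\bf 13} (1972), 335--337.

\bibitem{FL1} J. Fountain and A. Lewin, Products of idempotent endomorphisms of an independence algebra of finite rank, {\em Proc. Edinburgh Math. Soc.} {\bf 35} (1992), 493--500.

\bibitem{FL2} J. Fountain and A. Lewin, Products of idempotent endomorphisms of an independence algebra of infinite rank, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 114} (1993), 303--319.

\bibitem{gould} V. Gould, Independence algebras, {\em Algebra Universalis} {\bf 33} (1995), 294--318.

\bibitem{GY} V. Gould and D. Yang, Every group is the maximal subgroup of a naturally occurring free idempotent generated semigroup, arXiv:1209.1242; {\em Semigroup Forum} {\bf 89} (2014), 125--134.

\bibitem{GR1} R. Gray and N. Ru\v{s}kuc, On maximal subgroups of free idempotent generated semigroups, {\em Israel J. Math.} {\bf 189} (2012), 147--176.

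\bibitem{GR2} R. Gray and N. Ru\v{s}kuc, Maximal subgroups of free idempotent-generated semigroups over the full transformation monoid, {\em Proc. London Math. Soc.} {\bf 104} (2012), 997--1018.

\bibitem{howie} J. M. Howie, The subsemigroup generated by the idempotents of a full transformation semigroup, {\em J. London Math. Soc.} {\bf 41} (1966), 707--716.

\bibitem{nam} K. S. S. Nambooripad, Structure of regular semigroups I, {\em Mem. Amer. Math. Soc.} {\bf 22} (1979), no. 224.

\bibitem{YDG} D. Yang, I. Dolinka and V. Gould, A group-theoretical interpretation of the word problem for free idempotent generated semigroups, {\em Adv. Math.} {\bf 345} (2019), 998--1041.

\bibitem{YG} D. Yang and V. Gould, Free idempotent generated semigroups and endomorphism monoids of independence algebras, {\em Semigroup Forum} {\bf 93} (2016), 535--553.

\end{thebibliography}

\end{document}
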